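\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}

\title{One Extra Prize Suffices:\\ The Price of Anarchy of Multi-Prize All-Pay Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the price of anarchy of all-pay auctions that award several prizes. There may be any number of bidders, with independent private values drawn from arbitrary, different distributions. First, we prove that with $k$ identical prizes and unit-demand bidders, every Bayes--Nash equilibrium has at least the welfare of the optimal allocation of $k-1$ prizes, and the price of anarchy is at most $1+1/k$. The bound given by smoothness is $2$ for every $k$. More generally, for any log-concave sequence of prizes, every equilibrium is at least as good as the optimal allocation of all prizes but the first. Next, we allow arbitrary prizes and bidders with decreasing marginal values for up to $d$ of them, and show that an equilibrium loses the value of only $O(d)$ prizes. Finally, we give lower bounds of the same order. Hence the price of anarchy of the $k$-unit all-pay auction with submodular bidders is $1+\Theta(d/k)$ for $k\ge 80d$, and for unit demand it lies between $1+1/(4k+3)$ and $1+1/k$.
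\end{abstract}

\section{Introduction}

Applicants to a university, firms lobbying for licences and entrants in a crowdsourcing contest all spend their effort before they learn whether it was enough. The {\em all-pay auction} is the standard model of such competition: the highest bids receive the prizes, and every bid is paid. Contests of this kind usually award more than one prize, and the contestants usually differ from each other and know their own values best. A contestant with a high value may then lose to one with a low value. Outside special cases the equilibria have no explicit description, so this loss cannot be computed directly.

The {\em price of anarchy} measures the loss in the worst case, as the ratio of the optimal social welfare to the welfare of an equilibrium. Christodoulou, Sgouritsa and Tang~\cite{CST15} studied it for all-pay mechanisms under complete information. They showed that it is about $1.185$ for a single prize, and they designed a randomized all-pay mechanism for multi-unit auctions whose price of anarchy is $4/3$. With private values, the smoothness method gives a factor of $2$~\cite{ST13,HHT14}, and we know of no better bound for any number $k\ge2$ of prizes. This factor does not improve as prizes become plentiful, although limit theorems show that large contests are nearly efficient under regularity conditions~\cite{OS16}.

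In this paper we determine the order of the loss. It is the value of a bounded number of prizes, however many bidders and prizes there are. The only assumptions on the value distributions are independence and finite means.

\subsection{Contribution}

\noindent\emph{Unit-demand Contests.}
Suppose that each bidder wants one prize and that the prizes $w_1\ge w_2\ge\cdots$ form a log-concave sequence. This covers identical, linearly decreasing and geometrically decreasing prizes. We prove that every Bayes--Nash equilibrium has at least the welfare of the optimal allocation of the prizes $w_2,w_3,\ldots$ (Theorem~\ref{thm:unit} and Corollary~\ref{cor:unit}). So a designer with $k$ identical prizes gains more by adding one prize than by learning all the values and allocating optimally. A slightly sharper form of the inequality bounds the price of anarchy for $k$ identical prizes by $1+1/k$.

The number of bids above a given level can fluctuate by order $\sqrt k$, so concentration alone would not give a loss of one prize. Instead we compare each bidder with an {\em outsider} who joins the contest against all the equilibrium bids. The main step is that a bidder earns at least the utility of every outsider who would bid less than she does, even one whose value is higher than hers.

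\smallskip\noindent\emph{Multi-unit Auctions and General Prizes.}
Our second theorem allows any prize sequence, and bidders with decreasing marginal values for up to $d$ prizes (Theorem~\ref{thm:general}). For $k$ identical units and submodular bidders, every equilibrium attains a $1-40d/k$ fraction of the optimal welfare. For arbitrary prizes, the loss is at most $40d$ times the value of giving the top prize to the bidder who values it most. Log-concavity is not available here, and we replace it with a covariance inequality for sums of independent bounded variables.

\smallskip\noindent\emph{Lower Bounds.}
We construct equilibria that lose an $\Omega(d/k)$ fraction of the welfare, already under complete information (Theorem~\ref{thm:lower}). For unit demand, the upper and lower bounds on the excess of the price of anarchy over $1$ differ by a factor that tends to $4$. We also show that the factor $2$ is tight for coarse correlated equilibria for every $k$, so smoothness cannot yield our upper bounds.

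We do not determine the exact price of anarchy for any fixed $k$. For a single prize our upper bound is the known factor $2$.

\subsection{Related work}

Syrgkanis and Tardos~\cite{ST13} proved the factor $2$ for all-pay auctions by smoothness. Hartline, Hoy and Taggart~\cite{HHT14} developed a related approach for general single-parameter environments; see~\cite{RST17} for a survey. Kroll, Sch\"afer and Tsikiridis~\cite{KST26} showed that the factor $2$ is tight for coarse correlated equilibria with one prize. For the single-item first-price auction, independence of the values gives better bounds than smoothness~\cite{HTW18}, and Jin and Lu~\cite{JL23} found the exact one.

Equilibria of all-pay auctions have been characterized under complete information, for one prize by Baye, Kovenock and de Vries~\cite{BKV96} and for several identical prizes by Clark and Riis~\cite{CR98} and Siegel~\cite{Sie09}. With private values, Amann and Leininger~\cite{AL96} treated two bidders, and Parreiras and Rubinchik~\cite{PR10} showed that with more bidders some may drop out or bid discontinuously.

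The closest work concerns large markets. Bulow and Levin~\cite{BL06} found a small efficiency loss in a complete-information contest with heterogeneous prizes. Olszewski and Siegel~\cite{OS16} showed that equilibria of large contests approach the assortative allocation. They allow far more general preferences than we do, and study sequences of contests whose type and prize distributions converge. Swinkels~\cite{Swi01} and Feldman et al.~\cite{FILRS16} proved asymptotic efficiency for other auction formats. Hartline, Shah and vonAllmen~\cite{HSV26} showed that the price of anarchy of the $k$-unit first-price auction tends to $1$ when values are bounded and have densities bounded below. Our outsider has precedents in the average bid-to-prize map of~\cite{OS16}, the entrant of~\cite{HSV26}, and the deviation payoffs used in~\cite{CST15}.

Comparing an equilibrium with an optimum that has fewer resources follows Bulow and Klemperer~\cite{BK96} and Roughgarden and Tardos~\cite{RT02}. Babaioff, Goldner and Gonczarowski~\cite{BGG20} proved statements of this kind for welfare in truthful double auctions.

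\section{Preliminaries}

There are $n$ {\em bidders} and finitely many {\em prizes} $w_1\ge\cdots\ge w_m>0$. We set $w_j=0$ for $j>m$ and $\delta_k=w_k-w_{k+1}$. Each bidder wants at most $d$ prizes. The {\em type} of bidder $i$ is a vector of values $v_{i1}\ge\cdots\ge v_{id}\ge0$. Types are drawn independently from commonly known distributions with finite means.

In the {\em all-pay auction}, bidder $i$ submits bids $b_{i1}\ge\cdots\ge b_{id}\ge0$ and pays all of them. The $nd$ bids are ranked from highest to lowest, and the bid of rank $j$ receives $w_j$. Equal bids of one bidder are ranked by index, and other ties are broken by an arbitrary rule. If $b_{i\ell}$ has rank $R_{i\ell}$, the utility of bidder $i$ is $\sum_\ell(v_{i\ell}w_{R_{i\ell}}-b_{i\ell})$.

For $d=1$ we speak of {\em unit demand} and drop the index $\ell$. When there are $k$ prizes, all of size $1$, we obtain the {\em $k$-unit auction} with submodular bidders who want at most $d$ units.

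\begin{definition}[Equilibrium and price of anarchy]
A strategy maps a bidder's type to a distribution over bid vectors, and bidders randomize independently. Let $u_i$ be the expected utility of bidder $i$ given her type and her bids. A strategy profile is a {\em Bayes--Nash equilibrium} if, for every $i$, almost surely no bid vector gives her type an expected utility above $u_i$. Its welfare is $\SW=\E\sum_{i,\ell}v_{i\ell}w_{R_{i\ell}}$. The {\em price of anarchy} is the supremum of $\OPT/\SW$ over all numbers of bidders, distributions and equilibria, where $\OPT$ is the expected optimal welfare.
\end{definition}

Mixed Nash equilibria under complete information are the special case of deterministic types. Let $v_{(j)}$ be the $j$-th highest of all the values, with $v_{(j)}=0$ for $j>nd$. Let $A_t$ be the number of values above $t$, and let $\OPT_k=\E\sum_{j\le k}v_{(j)}$. Then
\begin{equation}\label{eq:opt}
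\OPT=\sum_k\delta_k\OPT_k,\qquad
\OPT_k=\int_0^\infty\E\min(A_t,k)\,dt,\qquad
\E v_{(k)}=\int_0^\infty\Pr[A_t\ge k]\,dt .
\end{equation}

\smallskip\noindent\emph{The outsider.}
Fix an equilibrium. Let $N(x)$ be the number of bids strictly above $x$, and let $N_{-i}(x)$ count only those of bidders other than $i$. Define
\[
\Phi_k(x)=\Pr[N(x)\le k-d],\qquad F(x)=\E w_{d+N(x)}=\sum_k\delta_k\Phi_k(x).
\]
These are deterministic, non-decreasing and right-continuous functions, which we will often evaluate at random bids. The {\em outsider} is a fictitious bidder who obtains the prize $F(x)$ by bidding $x$. With value $t\ge0$ her best utility is
\[
U(t)=\max_{x\ge0}\{tF(x)-x\}.
\]
The maximum is attained because $F$ is bounded and upper semicontinuous. Let $\beta(t)$ be the smallest maximizer.

\begin{lemma}\label{lem:outsider}
The functions $U$ and $\beta$ are non-decreasing, and the following hold.
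\begin{enumerate}
\item[(a)] For every bidder $i$, almost surely $u_i\ge\sum_\ell U(v_{i\ell})$.
\item[(b)] For all $b,s\ge0$,
\[
b+U(s)\ge\int_0^\infty\Big(\ind{t<s}\,F(\beta(t))+\ind{b>\beta(t)}\big(F(b)-F(\beta(t))\big)\Big)\,dt .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If a value $t$ weakly prefers a bid $x$ to a lower bid $x'$, then $F(x)>F(x')$, so every larger value strictly prefers $x$ to $x'$. Hence $\beta$ is non-decreasing. The function $U$ is convex, has subgradient $F(\beta(t))$ at $t$, and satisfies $U(0)=0$. Therefore $U(s)=\int_0^sF(\beta(t))\,dt$.

For (a), let bidder $i$ deviate to the bids $\beta(v_{i\ell})+\varepsilon$, which are in non-increasing order. The $\ell$-th of them has rank at most $d+N_{-i}(\beta(v_{i\ell}))$, so its expected prize is at least $F(\beta(v_{i\ell}))$. Now let $\varepsilon\to0$.

For (b), the first term of the integrand integrates to $U(s)$. For every $r\ge0$ we have
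\[
b\ge rF(b)-U(r)=\int_0^r\big(F(b)-F(\beta(t))\big)\,dt .
\]
The set $\{t:\beta(t)<b\}$ is an initial interval of $[0,\infty)$, possibly empty. Letting $r$ increase to its endpoint shows that the second term integrates to at most $b$.
\end{proof}

\section{Unit-demand Contests}

Throughout this section $d=1$. The prizes are {\em log-concave} if $w_j^2\ge w_{j-1}w_{j+1}$ for all $j\ge2$. We derive the main theorem from two inequalities, which are proved in the subsections that follow.

\begin{theorem}\label{thm:unit}
With unit-demand bidders and log-concave prizes, every Bayes--Nash equilibrium satisfies
\[
\SW\ge\OPT-\sum_k\delta_k\,\frac{k}{k+1}\,\E v_{(k)} .
\]
\end{theorem}
\begin{proof}
For $t,x\ge0$, let $S(t,x)=\{i: v_i>t\text{ or }b_i>x\}$. The first inequality uses the equilibrium conditions (Lemma~\ref{lem:first}):
\begin{equation}\label{ineq:first}
\SW\ge\int_0^\infty\E\Big[\sum_{i\in S(t,\beta(t))}F\big(\max(b_i,\beta(t))\big)\Big]\,dt .
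\end{equation}
The second uses only independence (Lemma~\ref{lem:second}). For all $k\ge1$ and $t,x\ge0$,
\begin{equation}\label{ineq:second}
\E\Big[\sum_{i\in S(t,x)}\Phi_k\big(\max(b_i,x)\big)\Big]\ge\E\, g_k\big(|S(t,x)|\big),
\qquad g_k(s)=\min(s,k)-\frac{k}{k+1}\ind{s\ge k}.
\end{equation}
The function $g_k$ is non-decreasing on the integers, and $|S(t,x)|\ge A_t$. Since $F=\sum_k\delta_k\Phi_k$, the two inequalities give
\[
\SW\ge\sum_k\delta_k\int_0^\infty\E g_k(A_t)\,dt .
\]
By~\eqref{eq:opt}, this is the claimed bound.
\end{proof}

\begin{corollary}\label{cor:unit}
With unit-demand bidders and log-concave prizes, every Bayes--Nash equilibrium has welfare at least $\sum_jw_{j+1}\E v_{(j)}$, the optimal welfare without the top prize. With $k$ identical prizes, the price of anarchy is at most $1+1/k$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:unit} gives $\SW\ge\sum_k\delta_k\OPT_{k-1}=\sum_jw_{j+1}\E v_{(j)}$. For $k$ identical prizes, $\E v_{(k)}\le\OPT_k/k$ gives $\SW\ge\frac{k}{k+1}\OPT$.
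\end{proof}

\subsection{Proof of Inequality~(\ref{ineq:first})}

Let $F_i(x)=\E w_{1+N_{-i}(x)}$. Whatever the tie-breaking rule, a bid of $x$ gives bidder $i$ an expected prize of at most $F_i(x)$, and every higher bid gives her at least $F_i(x)$. Hence, almost surely,
\begin{equation}\label{eq:br}
0\le b_i+u_i\le v_iF_i(b_i)\qquad\text{and}\qquad v_iF_i(x)\le x+u_i\quad\text{for all }x\ge0 .
\end{equation}
We first show that a bidder's relative advantage over the outsider shrinks as the bid grows. This is the only place where log-concavity is used.

\begin{lemma}\label{lem:ratio}
If the prizes are log-concave and $x<b$, then $F_i(b)F(x)\le F_i(x)F(b)$.
\end{lemma}
\begin{proof}
Replace $w_j$ by $w_m\varepsilon^{j-m}$ for $j>m$, keeping the bid distributions fixed. For small $\varepsilon$ the sequence remains log-concave, and the claim passes to the limit $\varepsilon\to0$. So we may assume that all the $w_j$ are positive.

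Let $h$ be a positive sequence whose ratios $r_j=h_{j+1}/h_j$ are non-increasing. For $p\in[0,1]$ put $h'_j=(1-p)h_j+ph_{j+1}$. Then
\[
\frac{h'_{j+1}}{h'_j}=\frac{(1-p)\,r_j+pr_j\,r_{j+1}}{(1-p)+pr_j}
\]
is a weighted average of $r_j$ and $r_{j+1}$. So the ratios of $h'$ are again non-increasing in $j$, and each of them is non-increasing in $p$.

The sequence $j\mapsto\E w_{j+N_{-i}(y)}$ is obtained from $w$ by applying this operation once for each bidder $i'\ne i$, with $p=\Pr[b_{i'}>y]$. The operations commute, so any one of them can be applied last. It follows that
\[
\gamma(y)=\frac{\E w_{2+N_{-i}(y)}}{\E w_{1+N_{-i}(y)}}
\]
is non-increasing in each of these probabilities, and hence non-decreasing in $y$. Also $\gamma\le1$. Therefore $F(y)/F_i(y)=1-\Pr[b_i>y]\,(1-\gamma(y))$ is non-decreasing in $y$.
\end{proof}

The next lemma is the main step. It does not require $t\le v_i$.

\begin{lemma}\label{lem:utility}
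Almost surely, $u_i\ge U(t)$ for every $t$ with $\beta(t)<b_i$.
\end{lemma}
\begin{proof}
Write $x=\beta(t)$ and $b=b_i$. The outsider's optimality gives $x+U(t)=tF(x)$ and $tF(b)\le b+U(t)$. Together with~\eqref{eq:br} and Lemma~\ref{lem:ratio}, this yields
\[
(b+u_i)(x+U(t))\le v_iF_i(b)\cdot tF(x)\le v_iF_i(x)\cdot tF(b)\le(x+u_i)(b+U(t)).
\]
Expanding the two ends gives $(b-x)\,U(t)\le(b-x)\,u_i$, and $b>x$.
\end{proof}

\begin{lemma}\label{lem:first}
Inequality~\eqref{ineq:first} holds.
\end{lemma}
\begin{proof}
Fix the type and the bid of bidder $i$. The set $I=\{t\ge0:v_i>t\text{ or }b_i>\beta(t)\}$ is an initial interval of $[0,\infty)$. For every $s\in I$ we have $u_i\ge U(s)$, by Lemma~\ref{lem:outsider}(a) if $s<v_i$ and by Lemma~\ref{lem:utility} otherwise. Apply Lemma~\ref{lem:outsider}(b) with $b=b_i$, and let $s$ increase to the endpoint of $I$. We obtain
\[
b_i+u_i\ge\int_IF\big(\max(b_i,\beta(t))\big)\,dt ,
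\]
which also holds trivially when $I$ is empty. Now sum over $i$, take expectations, and use $\SW=\E\sum_i(b_i+u_i)$.
\end{proof}

\subsection{Proof of Inequality~(\ref{ineq:second})}

\begin{lemma}\label{lem:second}
Inequality~\eqref{ineq:second} holds.
\end{lemma}
\begin{proof}
Write $S=S(t,x)$. Let $Y_i=\max(b_i,x)$ for $i\in S$, and $Y_i=-1$ otherwise. The $Y_i$ are independent. Let $(Y_i')$ be an independent copy of them. For $y\ge x$ we have $Y_j>y$ exactly when $b_j>y$. So the left-hand side of~\eqref{ineq:second} equals
\begin{equation}\label{eq:copy}
\sum_i\Pr\big[Y_i\ge0\text{ and }\#\{j:Y_j'>Y_i\}<k\big].
\end{equation}
Add independent noise, uniform on $[0,\varepsilon]$ with $\varepsilon<1$, to all these variables. The set $S=\{i:Y_i\ge0\}$ is unchanged, and each strict inequality survives once $\varepsilon$ is small. Thus the upper limit of the perturbed sums, as $\varepsilon\to0$, is at most~\eqref{eq:copy}. We may therefore assume that the variables have no atoms.

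In the $i$-th term of~\eqref{eq:copy} we can replace $Y_j'$ by $Y_j$ for all $j\ne i$ without changing the probability. A bidder $i\in S$ is then counted if $Y_i$ is one of the $k-1$ largest variables, or if it is the $k$-th largest and $Y_i'<Y_i$. Hence~\eqref{eq:copy} equals $\E\min(|S|,k)-\Pr[\mathcal E]$. Here $\mathcal E$ is the event that $|S|\ge k$ and the bidder $i$ with the $k$-th largest variable has $Y_i'>Y_i$. It remains to show that
\[
\Pr[\mathcal E]\le\frac{k}{k+1}\Pr[|S|\ge k].
\]

For a set $K$ of $k$ bidders, let $\mathcal E_K$ be the event that $|S|\ge k$ and $K$ holds the $k$ largest variables. Condition on $(Y_j)_{j\notin K}$, and let $c$ be the maximum of these numbers and $0$. Put $p_i(y)=\Pr[Y_i>y]$. The conditional probability of $\mathcal E_K$ is $\pi=\prod_{i\in K}p_i(c)$, which we may assume is positive. Let $q_i(y)=p_i(y)/p_i(c)$ and $\lambda(y)=\sum_{i\in K}q_i(y)$. On $[c,\infty)$ the function $\lambda$ decreases continuously from $k$ to $0$. The conditional probability of $\mathcal E\cap\mathcal E_K$ is
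\[
\sum_{i\in K}\int_c^\infty\prod_{j\in K}p_j(y)\,(-dp_i(y))
\le\pi\int_c^\infty\prod_{j\in K}q_j(y)\,(-d\lambda(y))
\le\pi\int_0^k\Big(\frac{\lambda}{k}\Big)^kd\lambda=\frac{k}{k+1}\,\pi .
\]
The first inequality uses $p_i(c)\le1$, and the second is the AM--GM inequality. Taking expectations and summing over $K$ completes the proof.
\end{proof}

\section{Multi-unit Auctions and General Prizes}

We now allow any demand $d$ and any non-increasing prizes. The proof uses only Lemma~\ref{lem:outsider} and independence.

\begin{theorem}\label{thm:general}
For arbitrary prizes and bidders who want at most $d$ of them, every Bayes--Nash equilibrium satisfies
\[
\OPT-\SW\le40\,d\sum_k\delta_k\,\frac{\OPT_k}{k}.
\]
\end{theorem}
\begin{proof}
For $k\ge1$ and $t,x\ge0$, define
\begin{align*}
\Psi_k(t)&=\E\min(A_t,k),\\
W_k(t)&=\E\,\#\{(i,\ell):v_{i\ell}>t\text{ and }R_{i\ell}\le k\},\\
L_k(t,x)&=\Phi_k(x)\E A_t+\E\sum_{i,\ell}\ind{b_{i\ell}>x}\big(\Phi_k(b_{i\ell})-\Phi_k(x)\big).
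\end{align*}
Then $\OPT=\sum_k\delta_k\int_0^\infty\Psi_k(t)\,dt$ and $\SW=\sum_k\delta_k\int_0^\infty W_k(t)\,dt$. Both parts of Lemma~\ref{lem:outsider} together give
\begin{equation}\label{eq:master}
\SW\ge\E\sum_{i,\ell}\big(b_{i\ell}+U(v_{i\ell})\big)\ge\sum_k\delta_k\int_0^\infty L_k(t,\beta(t))\,dt .
\end{equation}
In Lemma~\ref{lem:level} we prove that for all $k$, $t$ and $x$,
\begin{equation}\label{ineq:level}
\Psi_k(t)+W_k(t)-2L_k(t,x)\le\frac{40d}{k}\,\Psi_k(t).
\end{equation}
Set $x=\beta(t)$, multiply by $\delta_k$, integrate over $t$ and sum over $k$. By~\eqref{eq:master}, the left-hand side becomes at least $\OPT+\SW-2\,\SW$. By~\eqref{eq:opt}, the right-hand side becomes the claimed bound.
\end{proof}

Since $\OPT_k/k\le\E v_{(1)}$ and $\sum_k\delta_k=w_1$, we obtain the following.

\begin{corollary}\label{cor:general}
In the $k$-unit auction with submodular bidders who want at most $d$ units, every Bayes--Nash equilibrium satisfies $\SW\ge(1-40d/k)\,\OPT$. For arbitrary prizes, it satisfies $\OPT-\SW\le40\,d\,w_1\E v_{(1)}$.
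\end{corollary}

In particular, if values and prizes lie in $[0,1]$, the total loss is at most $40d$ for any numbers of bidders and prizes.

\subsection{Proof of Inequality~(\ref{ineq:level})}

We use the following proposition, which is proved in Appendix~\ref{app:cov}. We write $z^+=\max(z,0)$.

\begin{proposition}\label{prop:cov}
Let $(Y_i,Z_i)$, $i=1,\ldots,n$, be independent pairs of random variables. Suppose that $0\le Y_i\le d$ and that $Z_i\in\{z_i,\ldots,z_i+d\}$ for some integer $z_i$. Then $Y=\sum_iY_i$ and $Z=\sum_iZ_i$ satisfy
\[
\big|\Cov(Y,\ind{Z>0})\big|\le\big(\Pr[Z>0]\,\E Y-\E[Z^+]\big)^++\tfrac{17}{4}d .
\]
\end{proposition}

Fix $k$, $t$ and $x$, and drop them from the notation. We first prove an additive bound.

\begin{lemma}\label{lem:additive}
$\Psi+W-2L\le15d$.
\end{lemma}
\begin{proof}
Consider three classes of bids:
\begin{itemize}
\item $H$: value above $t$ and bid above $x$;
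\item $M$: value above $t$ and bid at most $x$;
\item $X$: value at most $t$ and bid above $x$.
\end{itemize}
We use the same letters for the sizes of the classes, and write $H^*,M^*,X^*$ for the numbers of their bids that have rank at most $k$. Thus $A=H+M$, $N=N(x)=H+X$ and $W=\E[H^*+M^*]$. Let $Z=k-d+1-N$ and $p=\Pr[Z>0]=\Phi(x)$. Define
\[
r_M=p\E M-\E M^*,\qquad r_X=\E X^*-p\E X .
\]

\smallskip\noindent\emph{Step 1: the loss in terms of $r_M$ and $r_X$.}
If $Z>0$, all bids above $x$ have rank at most $k$, so $H^*=H$ and $X^*=X$. If $Z\le0$, then $H^*+X^*=\min(N,k)>k-d$. In both cases
\[
\min(A,k)-H^*-M^*\le\big(M\,\ind{Z>0}-M^*\big)+\big(X^*-X\,\ind{Z>0}\big)+d .
\]
Taking expectations,
\[
\Psi-W\le r_M+r_X+\Cov(M,\ind{Z>0})+\Cov(X,\ind{Z\le0})+d .
\]
Apply Proposition~\ref{prop:cov} to the pairs $(M,Z)$ and $(X,1-Z)$, which are sums of independent contributions of the bidders. Since $M^*\le(k-N)^+\le Z^++d$, we have
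\[
p\E M-\E[Z^+]\le r_M+d .
\]
Since $X-X^*\le(N-k)^+\le(1-Z)^+$, we have
\[
(1-p)\E X-\E[(1-Z)^+]\le r_X .
\]
Therefore
\begin{equation}\label{eq:loss}
\Psi-W\le r_M+(r_M+d)^++r_X+r_X^++\tfrac{19}{2}d .
\end{equation}

\smallskip\noindent\emph{Step 2: $r_M$ and $r_X$ in terms of $L$.}
For a class $C$, let $f_C$ be the expected sum of $\Phi(b)$ over the bids $b$ in $C$. Let $e_C$ be the expected number of bids in $C$ whose rank lies in $(k-2d,k]$. Then $e_H+e_M+e_X\le2d$.

Condition on the type and the bids of bidder $i$. Her bid $b$ can have rank at most $k-2d$ only if $N_{-i}(b)\le k-2d$. This has probability at most $\Phi(b)$, because $N(y)\le N_{-i}(y)+d$ for every $y$. Hence
\[
\E C^*\le f_C+e_C\qquad\text{for each class }C .
\]
As $\Phi$ is non-decreasing, $f_M\le p\E M$ and $\rho:=f_X-p\E X\ge0$. It follows that $r_M\ge-e_M$ and $r_X\le\rho+e_X$. Moreover, $L=p\E M+f_H+\rho$ by definition, so
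\[
L-W\ge r_M+\rho-e_H .
\]

We now substitute $(r_M+d)^+\le r_M+e_M+d$ and $r_X+r_X^+\le2(\rho+e_X)$ into~\eqref{eq:loss}:
\begin{align*}
\Psi-W&\le2(r_M+\rho)+e_M+2e_X+\tfrac{21}{2}d\\
&\le2(L-W)+2(e_H+e_M+e_X)+\tfrac{21}{2}d\;\le\;2(L-W)+15d .\qedhere
\end{align*}
\end{proof}

The additive bound suffices at levels $t$ that many values exceed. At the other levels we bound $L$ directly.

\begin{lemma}\label{lem:level}
Inequality~\eqref{ineq:level} holds.
\end{lemma}
\begin{proof}
Since $W\le\Psi$ and $L\ge0$, the claim is immediate for $k\le20d$. Assume $k>20d$. Let $a=\E A$; we may assume $a>0$. Let $A^i\le d$ be the number of values of bidder $i$ above $t$. From $\min(A,k)\ge k\big(1-\prod_i(1-A^i/k)\big)$ and independence we get
\[
\Psi\ge k\,(1-e^{-a/k}).
\]

\smallskip\noindent\emph{Case 1: $a\ge k/2$.}
Then $\Psi\ge3k/8$, and Lemma~\ref{lem:additive} gives $\Psi+W-2L\le15d\le(40d/k)\Psi$.

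\smallskip\noindent\emph{Case 2: $a<k/2$.}
Then $\Psi\ge3a/4$. Let $y$ be the smallest non-negative number with $\E N(y)\le a$, which exists by right-continuity. We claim that $L\ge\Phi(y)\,a$. If $x\ge y$, this follows from $L\ge\Phi(x)\,a$. If $x<y$, the expected number of bids that are at least $y$ is at least $a$, so
\[
L\ge\Phi(x)\,a+a\,(\Phi(y)-\Phi(x))=\Phi(y)\,a .
\]
The variance of $N(y)$ is at most $d\E N(y)\le dk/2$. By Chebyshev's inequality,
\[
1-\Phi(y)\le\frac{dk/2}{(k/2-d)^2}\le\frac{3d}{k}.
\]
Since $W\le\Psi\le a$, we conclude that $\Psi+W-2L\le6da/k\le(8d/k)\Psi$.
\end{proof}

\section{Lower Bounds}

We show that the order of our bounds cannot be improved. For $k=d=1$, the instance below is the two-bidder example of~\cite{CST15}, whose ratio is $8/7$.

\begin{theorem}\label{thm:lower}
For all $d\le k$, the price of anarchy of the $k$-unit auction with submodular bidders who want at most $d$ units is at least $1+d/(32k)$, even under complete information. If $d$ divides $k$, it is at least $1+d/(4k+3d)$.
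\end{theorem}
\begin{proof}
Let $e=d$ if $d$ divides $k$, and $e=\lceil d/2\rceil$ otherwise. Write $k=re+s$ with $r\ge1$ and $0\le s<e$. There are $r$ {\em strong} bidders, with demands $d_1=e+s\le d$ and $d_i=e$ for $i>1$. Strong bidder $i$ has value $d_i/e\in[1,2)$ for each of $d_i$ units. One {\em weak} bidder has value $1/2$ for each of $e$ units. All other values are zero and receive zero bids.

Each bidder places the same random bid on all the units that she values. For $x\in[0,1/2]$, a strong bidder's bid exceeds $x$ with probability $p(x)=(1-2x)^{1/r}$. The weak bidder's bid exceeds $x$ with probability $p(x)/2$; in particular, she bids zero with probability $1/2$.

We check that this is an equilibrium. Bids above $1/2$ and positive bids on worthless units cannot help. There are $k+e$ valued units, and every bidder has at least $e$ of them. So a bid $x\in(0,1/2]$ on a valued unit wins whenever some other bidder bids below $x$. When all the other bidders bid above $x$, it loses exactly if it is for one of the bidder's last $e$ valued units. A zero bid wins with at most the limit of the resulting probability as $x\to0$.

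For the weak bidder, all the others are above $x$ with probability $1-2x$. Each of her bids in $[0,1/2]$ therefore earns $\frac12\cdot2x-x=0$. For a strong bidder, all the others are above $x$ with probability $1/2-x$. With bids $x_1\ge\cdots\ge x_{d_i}$, her utility is at most
\[
\frac{d_i}{e}\Big(d_i-\frac e2+\sum_{\ell>d_i-e}x_\ell\Big)-\sum_{\ell\le d_i}x_\ell\le\frac{d_i}{e}\Big(d_i-\frac e2\Big),
\]
because the average of the last $e$ bids is at most the average of all $d_i$. This utility is attained when her bids are equal and positive. So the profile is an equilibrium.

The weak bidder wins with probability $\frac12\int_0^1(1-p^r)\,dp=\frac{r}{2(r+1)}$. She then displaces $e$ units of value at least $1$, so
\[
\OPT-\SW\ge\frac{er}{4(r+1)}\ge\frac{d}{16}.
\]
As $\OPT\le2k$, the first claim follows. If $d$ divides $k$, then $\OPT=k=er$, so the relative loss is at least $\frac{1}{4(r+1)}=\frac{d}{4(k+d)}$. This gives the second claim.
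\end{proof}

Combining this with Corollaries~\ref{cor:unit} and~\ref{cor:general} gives the rate.

\begin{corollary}
The price of anarchy of the $k$-unit all-pay auction lies in $[1+\frac{1}{4k+3},\,1+\frac1k]$ for unit-demand bidders. For submodular bidders who want at most $d\le k/80$ units, it lies in $[1+\frac{d}{32k},\,1+\frac{80d}{k}]$.
\end{corollary}

Finally, we show that independence of the bids is essential. A {\em coarse correlated equilibrium} of a complete-information game is a distribution over bid profiles from which no bidder gains by switching to a fixed bid. Smoothness bounds apply to all such equilibria~\cite{ST13}. The following construction extends the single-prize example of~\cite{KST26}.

\begin{proposition}
For every $k$ and every $\varepsilon\in(0,1)$, the $k$-unit auction with unit-demand bidders has an instance with a coarse correlated equilibrium of welfare at most $\frac{1+\varepsilon}{2}\OPT$.
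\end{proposition}
\begin{proof}
Take $k$ bidders of value $1$, who bid zero, and $q$ bidders of value $v=(k+\varepsilon)/(2k)<1$. Draw $z$ uniformly from $[0,1]$. A uniformly random set of $k$ of the $q$ bidders bid $z$, one more of them chosen at random bids $\varepsilon z$, and the rest bid zero. Every bidder has expected utility zero, and the welfare is $kv$ while $\OPT=k$.

A bidder who switches to the fixed bid $x$ wins only if $x\ge z$, or if she was one of the $k$ selected bidders and $x\ge\varepsilon z$. So a bidder of value $1$ earns at most $x-x=0$. A bidder of value $v$ earns at most $vx\,(1+\frac{k}{q\varepsilon})-x$, which is at most zero when $q$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL96}
E.~Amann and W.~Leininger.
\newblock Asymmetric all-pay auctions with incomplete information: the two-player case.
\newblock {\em Games and Economic Behavior}, 14(1), 1996.

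\bibitem{BGG20}
M.~Babaioff, K.~Goldner, and Y.~A. Gonczarowski.
\newblock Bulow--Klemperer-style results for welfare maximization in two-sided markets.
\newblock In {\em SODA}, 2020.

\bibitem{BKV96}
M.~R. Baye, D.~Kovenock, and C.~G. de~Vries.
\newblock The all-pay auction with complete information.
\newblock {\em Economic Theory}, 8(2), 1996.

\bibitem{BK96}
J.~Bulow and P.~Klemperer.
\newblock Auctions versus negotiations.
\newblock {\em American Economic Review}, 86(1), 1996.

\bibitem{BL06}
J.~Bulow and J.~Levin.
\newblock Matching and price competition.
\newblock {\em American Economic Review}, 96(3), 2006.

\bibitem{CST15}
G.~Christodoulou, A.~Sgouritsa, and B.~Tang.
\newblock On the efficiency of all-pay mechanisms.
\newblock arXiv:1508.01130, 2015.

\bibitem{CR98}
D.~J. Clark and C.~Riis.
\newblock Competition over more than one prize.
\newblock {\em American Economic Review}, 88(1), 1998.

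\bibitem{FILRS16}
M.~Feldman, N.~Immorlica, B.~Lucier, T.~Roughgarden, and V.~Syrgkanis.
\newblock The price of anarchy in large games.
\newblock In {\em STOC}, 2016.

\bibitem{HHT14}
J.~Hartline, D.~Hoy, and S.~Taggart.
\newblock Price of anarchy for auction revenue.
\newblock In {\em EC}, 2014.

\bibitem{HSV26}
J.~Hartline, A.~Shah, and M.~vonAllmen.
\newblock Robust analysis of first-price auctions with large supply.
\newblock arXiv:2611.10294, 2026.

\bibitem{HTW18}
D.~Hoy, S.~Taggart, and Z.~Wang.
\newblock A tighter welfare guarantee for first-price auctions.
\newblock In {\em STOC}, 2018.

\bibitem{JL23}
Y.~Jin and P.~Lu.
\newblock First price auction is $1-1/e^2$ efficient.
\newblock {\em Journal of the ACM}, 2023.

\bibitem{KST26}
T.~Kroll, G.~Sch\"afer, and A.~Tsikiridis.
\newblock Tight liquid welfare guarantees for auctions with budgets.
\newblock arXiv:2609.39532, 2026.

\bibitem{OS16}
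W.~Olszewski and R.~Siegel.
\newblock Large contests.
\newblock {\em Econometrica}, 84(2), 2016.

\bibitem{PR10}
S.~O. Parreiras and A.~Rubinchik.
\newblock Contests with three or more heterogeneous agents.
\newblock {\em Games and Economic Behavior}, 68(2), 2010.

\bibitem{RST17}
T.~Roughgarden, V.~Syrgkanis, and \'E.~Tardos.
\newblock The price of anarchy in auctions.
\newblock {\em Journal of Artificial Intelligence Research}, 59, 2017.

\bibitem{RT02}
T.~Roughgarden and \'E.~Tardos.
\newblock How bad is selfish routing?
\newblock {\em Journal of the ACM}, 49(2), 2002.

\bibitem{Sie09}
R.~Siegel.
\newblock All-pay contests.
\newblock {\em Econometrica}, 77(1), 2009.

\bibitem{Swi01}
J.~M. Swinkels.
\newblock Efficiency of large private value auctions.
\newblock {\em Econometrica}, 69(1), 2001.

\bibitem{ST13}
V.~Syrgkanis and \'E.~Tardos.
\newblock Composable and efficient mechanisms.
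\newblock In {\em STOC}, 2013.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:cov}}\label{app:cov}

Write $p=\Pr[Z>0]$ and $\omega=\Pr[-d<Z\le d]$. We first show that $Z$ cannot both be near zero with high probability and exceed zero by a large amount. The proof applies the classical reflection principle to two independent copies of $Z$.

\begin{lemma}\label{lem:reflect}
$\omega\,\E[Z^+]\le4dp$.
\end{lemma}
\begin{proof}
Let $(Z_i')$ be an independent copy of $(Z_i)$, with sum $Z'$, and let $D_s=\sum_{i\le s}(Z_i-Z_i')$. Each step of $D$ has absolute value at most $d$.

Fix an integer $j\ge1$, and consider an outcome with $-d<Z'\le d$ and $Z\ge j+d$. Then $D_n\ge j$. Let $s$ be the first index with $D_s\ge j$, so that $j\le D_s<j+d$. Exchange $Z_i$ and $Z_i'$ for all $i\le s$. The new sums satisfy
\[
Z-D_s>0\qquad\text{and}\qquad j-d<Z'+D_s<j+2d .
\]
The exchange preserves the probability of the outcome. It is also injective, because $s$ is the first index at which the new partial sums are at most $-j$. Hence
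\[
\omega\,\Pr[Z\ge j+d]\le p\,\Pr[j-d<Z<j+2d].
\]
Every integer lies in fewer than $3d$ of the intervals $(j-d,j+2d)$. Summing over $j\ge1$ therefore gives $\omega\E[(Z-d)^+]\le3dp$. The claim follows from $\E[Z^+]\le\E[(Z-d)^+]+dp$ and $\omega\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
Let $c=|\Cov(Y,\ind{Z>0})|$. If $p\E Y=0$ then $c=0$, so assume $p\E Y>0$. We bound $c$ in two ways.

First, condition on all the pairs except the $i$-th. The indicator $\ind{Z>0}$ depends on $Z_i$ only if
\[
-d<z_i+\sum_{i'\ne i}Z_{i'}\le0 .
\]
This event implies $-d<Z\le d$, so it has probability at most $\omega$. On it, the conditional covariance of $Y_i$ and $\ind{Z>0}$ is at most $\E Y_i$ in absolute value, and elsewhere it is zero. Since $Y_i$ is independent of the other pairs, $|\Cov(Y_i,\ind{Z>0})|\le\omega\E Y_i$. Summing over $i$ gives $c\le\omega\E Y$.

Second, the variance of $Y$ is at most $d\E Y$, so the Cauchy--Schwarz inequality gives $c\le\sqrt{dp\E Y}$.

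Let $\alpha=\min\{1,\E[Z^+]/(p\E Y)\}$, so that $(1-\alpha)p\E Y=(p\E Y-\E[Z^+])^+$. By the first bound and Lemma~\ref{lem:reflect},
\[
\alpha c\le\frac{\omega\E[Z^+]}{p}\le4d .
\]
By the second bound and $1-\alpha\le\sqrt{1-\alpha}$,
\[
(1-\alpha)c\le\sqrt{d\,(1-\alpha)\,p\E Y}\le(1-\alpha)\,p\E Y+\frac d4 .
\]
Adding the last two inequalities proves the proposition.
\end{proof}

\end{document}
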